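\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vn}{v^{\mathrm n}}
\newcommand{\vt}{v^{\mathrm t}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\title{Exact controllability for arbitrary arrangements\\ of dynamical scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study point particles that move in a planar table bounded by dispersing arcs of circles, exchange energy with freely rotating disks, and enter and leave through openings coupled to heat baths. Eckmann and Jacquet proved controllability for linear chains of identical cells satisfying an illumination condition. We show that no further condition on the shape of the table, or on the positions of the disks and openings, is needed. We determine which states the baths can empty and the exact infimum of the times in which they can do so. Every such state can be driven exactly onto the time reverse of any other. It follows that, apart from particles which never meet a disk or an opening, there is at most one invariant measure, with no regularity assumed. If it exists, it is equivalent to Liouville measure and attracts every absolutely continuous initial law in total variation. Its existence out of equilibrium remains open.
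\end{abstract}

\section{Introduction}

A derivation of Fourier's law from mechanics requires, to begin with, a well-defined steady state \cite{BLR}. One of the simplest mechanical systems that conducts heat normally in simulations is the Lorentz gas with rotating scatterers of Larralde, Leyvraz and Mej\'ia-Monasterio \cite{LLM}. Eckmann and Young \cite{EY} arranged such scatterers in chains of chaotic cells and computed macroscopic profiles, taking the existence and uniqueness of the steady state as assumptions.

Eckmann and Jacquet \cite{EJ} proved that the baths can drive almost every state of such a chain to the empty state with all disks at rest. Their cells are identical and star-shaped, their disks and openings are centred on one axis, and each cell must be \emph{1-controllable}: from every point of the disk, some segment must meet the wall at a right angle. They deduced that there is at most one sufficiently regular invariant measure. Yarmola \cite{Y1}, using ideas of \cite{BLY}, treated a row of disks in a rectangle. She proved that an invariant measure without trapped particles is absolutely continuous and unique, observed that her argument adapts to the chains of \cite{EJ}, and mentioned wider geometries as a possible extension. For a special one-disk model, existence and mixing are proved in \cite{Y2}.

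In this paper we remove all of these restrictions on the geometry of \cite{EJ}. We keep its collision rule and its walls made of dispersing arcs of circles. The table is otherwise arbitrary, with any number of disks and openings placed anywhere. The main result is theorem~\ref{main}. A state can be emptied if and only if each of its particles reaches a disk or an opening without an undefined event. It can then be brought to any prescribed empty state at any time larger than a threshold $T^*$, and it cannot be emptied before $T^*$. The threshold is the largest of the optimal exit times of the individual particles. For an open dense set of states it is simply the time by which every particle has met a disk or an opening. We also obtain exact control between almost any two states. Theorem~\ref{measures} draws the consequences for invariant measures.

The controls of \cite{EJ} use fast particles which hit a disk almost head-on and are led back to a bath. In a general table there may be no such route to start from, and a particle sent to act on a disk stays in the system as one more particle to be removed. Most of our work goes into overcoming this. From \cite{EJ} we take the steering of a particle through the disk velocities, and the use of scaling and time reversal. From control theory we take two principles: recurrence allows one to use moves backwards \cite{Lo}, and approximate controllability becomes exact once reachable sets have interior points \cite{Kr}. The passage from control to uniqueness follows \cite{BLY,Y1}.

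Sections~\ref{baths} and~\ref{models} describe the baths and the models. Section~\ref{one} studies the paths available to one particle, and section~\ref{many} proves controllability of the full system. The last section lists what remains open.

\section{Heat baths}\label{baths}

Every opening is connected to a bath, which absorbs the particles that reach it and injects new ones. An \emph{injection} is a triple $(t,y,v)$: a time, an interior point of an opening, and a velocity pointing strictly into the table. A \emph{control} on $[0,T]$ is a finite family of injections with times in $(0,T)$. Injections, and likewise exits, carry the \emph{flux measure} $|\vn|\dd t\dd y\dd v$, where $\vn$ is the normal component of $v$.

Randomness enters only in section~\ref{invariant}. There the injections form a Poisson process of finite rate, whose intensity has a density $f(y,v)$ with respect to the flux measure, and $f>0$ almost everywhere. The standard example is $f=\varrho\,e^{-\beta|v|^2}$, where $\varrho,\beta>0$ depend on the opening.

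\section{Mechanical models}\label{models}

Particles move on straight lines, ignore each other, and are reflected specularly by the walls. Disk $j$ has a fixed centre. We write $\varphi_j$ for the position of a marked point on its rim and $\omega_j=\dot\varphi_j$ for the velocity of the rim. A particle with normal and tangential velocities $\vn,\vt$ collides with it according to
\begin{equation}\label{rule}
(\vn,\vt,\omega_j)\longmapsto(-\vn,\omega_j,\vt).
\end{equation}
Collisions conserve the energy $E=\sum_i|v_i|^2+\sum_j\omega_j^2$.

\subsection{Geometry of the table}

\begin{definition}
A \emph{table} $\Gamma$ is the closure of a bounded connected open subset of $\real^2$ whose boundary consists of finitely many pieces of three kinds:
\begin{enumerate}
\item the boundaries of $N\ge1$ \emph{disks} $D_1,\dots,D_N$, which are holes of $\Gamma$ and touch no other piece;
\item at least one straight segment, the \emph{openings}, each being the base of a triangle that meets $\Gamma$ only along this base;
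\item dispersing arcs of circles, the \emph{walls}.
\end{enumerate}
Pieces meet only at their end points, which are called \emph{corners}. We denote by $d>0$ the least distance from a disk to another piece.
\end{definition}

The triangle in item~2 only says that there is room for a bath behind the opening. Every chain of cells in the sense of \cite{EJ}, 1-controllable or not, is a table.

A \emph{singular event} occurs when a particle hits a corner or meets the boundary tangentially, or when two particles hit the same disk at the same time. The motion is not defined beyond such an event. There is no other obstruction:

\begin{lemma}\label{finite}
With finitely many injections, only finitely many collisions occur in a bounded time.
\end{lemma}

\begin{proof}
The speeds are bounded, and a particle travels at least $d$ between two collisions with disks. Suppose that the wall reflections of a particle of unit speed accumulate at a time $t_\infty$ and a point $o$. Near $t_\infty$ they all take place on circles through $o$. On such a circle, of radius $r$, the normal $\nu$ at $q$ pointing into $\Gamma$ satisfies $\nu\cdot(q-o)=|q-o|^2/2r$. So $(q-o)\cdot v$ jumps upwards at each reflection with $q\neq o$. Hence
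\[
g(t)=|q(t)-o|^2-(t_\infty-t)^2
\]
is piecewise linear and convex, with kinks arbitrarily close to $t_\infty$. Both $g$ and $g'$ tend to $0$ at $t_\infty$, so $g>0$. This contradicts $|q(t)-o|\le t_\infty-t$.
\end{proof}

\subsection{Phase space}

A \emph{state} $\xi=(x,\varphi,\omega)$ consists of a finite unordered family $x$ of particles $(q_i,v_i)\in\operatorname{int}\Gamma\times\real^2$, together with the positions and velocities of the rims. The states with $n$ particles form $\Omega_n$, and $\Omega=\bigsqcup_{n\ge0}\Omega_n$ carries the Liouville (Lebesgue) measure $\lambda$. In local arguments we number the particles. The states in $\Omega_0$ are \emph{empty}, and the \emph{ground state} is the empty state with $\varphi=0$, $\omega=0$. The map $R$ reverses all $v_i$ and all $\omega_j$.

The positions $\varphi$ have no influence on the other variables. Dropping them gives the space $X$ of \emph{reduced states} $(x,\omega)$.

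Let $u$ be a control on $[0,T]$. The pair $(\xi,u)$ is \emph{regular} if the motion that it generates has no singular event, and no particle is on the boundary at time $T$. We then write $\xi'=\Phi_T(\xi,u)$ for the final state and $u'$ for the family of exits. The notation $\xi\to\xi'$ means that such a $T$ and $u$ exist.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The regular pairs form an open set. On it, $(\xi,u)\mapsto(\xi',u')$ is an injective local diffeomorphism preserving the product of the Liouville and flux measures. In particular $\Phi_T$ is a submersion, hence an open map.
\item[(b)] Almost every pair is regular.
\item[(c)] If $\xi\to\xi'$, then $R\xi'\to R\xi$ in the same time. Multiplying all velocities by $V>0$ and dividing all times by $V$ turns a motion into a motion with the same paths and the same total rotations of the disks.
\end{enumerate}
The same holds for reduced states. Parts (a) and (b) also hold if some disks are declared \emph{absorbing}, an arrival at such a disk being counted as an exit.
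\end{lemma}

\begin{proof}
Part (c) is read off from the rules; under time reversal, exits become injections. A regular motion consists of finitely many transversal collisions, and simultaneous ones commute. It therefore depends smoothly on its data, and running it backwards gives a smooth inverse. At a transversal crossing of the boundary, $\dd q\dd v$ corresponds to the flux measure. Both specular reflection and \eqref{rule} preserve $|\vn|\dd t\dd y\dd\vn\dd\vt\dd\omega$. This proves (a).

Suppose that a singular event occurs. By lemma~\ref{finite} the motion is regular up to a rational time $t$, after which the next event is singular. At time $t$, either a particle is on a line through a corner or tangent to a piece, or two particles are moving straight to a simultaneous collision. These states form a null set, and so does their preimage under the submersion $\Phi_t$. A collision at time exactly $T$ is excluded in the same way. This proves (b).
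\end{proof}

\subsection{The strategy}

The central task is to show that the baths can reset all disks in an arbitrarily short time and leave no particle behind. We get there through three facts.
\begin{enumerate}
\item If the disks could be set at will, a particle that hits a disk could always be led to an opening (section~\ref{one}). As in \cite{EJ}, a particle that is steered in this way is called a \emph{tracer}.
\item For any two non-empty open sets of reduced states, some state of the first can be driven into the second (section~\ref{transitivity}).
\item From the ground state one can reach all states of some open set (sections~\ref{convoys} and~\ref{leaving}). Here we may leave particles behind.
\end{enumerate}
The third fact, the second, and the time reverse of the third give a loop from the ground state to itself whose two ends can be moved freely. Scaling this loop resets the disks as fast as we wish.

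\section{One-particle analysis}\label{one}

\subsection{Escaping rays}

A \emph{ray} is a trajectory of unit speed that is reflected specularly by the walls \emph{and by the disks}. It \emph{escapes} if it reaches an opening without a singular event. We use one classical theorem, on which \cite{EJ} also relies.

\begin{theorem}[\cite{Si,BS}; see \cite{Re} for corners of angle zero]\label{sinai}
The billiard flow in a bounded connected planar domain whose boundary consists of finitely many dispersing arcs of circles is ergodic.
\end{theorem}

Close each opening by an outward cap made of two dispersing arcs. Almost every orbit of the resulting billiard enters a cap. Hence
\begin{equation}\label{escape}
\text{almost every ray escapes.}
\end{equation}
This is our only use of theorem~\ref{sinai}. We also need escaping rays inside certain one-parameter families, about which \eqref{escape} says nothing directly. The following proof adapts the idea of Sinai's fundamental theorem \cite{Si,BS}.

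\begin{lemma}\label{pencil}
The escaping rays form an open dense subset of each of these families:
\begin{enumerate}
\item the rays that leave a given point $p\in\partial D_j$;
\item the rays that leave $\partial D_j$ along the normal;
\item the rays that leave $\partial D_j$ along a tangent (the initial tangency being disregarded).
\end{enumerate}
\end{lemma}

\begin{proof}
Openness is clear. Describe an oriented line by its direction $\psi$ and its signed distance $\sigma$ from an origin, placed at $p$ in case~1 and at the centre of $D_j$ otherwise. Reflections preserve $\dd\psi\dd\sigma$. The family lies in $\{\sigma=\sigma_0\}$. Here $\sigma_0=0$ in cases~1 and~2, and in case~3 we may assume by symmetry that $\sigma_0$ is the radius of $D_j$.

Suppose that no ray of the family with $\psi$ in a compact interval $I$ escapes. For small $\eps$, each line of the \emph{strip} $I\times[\sigma_0-\eps,\sigma_0]$ meets $D_j$. We identify it with the ray that starts where the line leaves $D_j$. Constants below depend only on $\Gamma$, the family and $I$.

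We recall how a smooth family of rays varies \cite[chapter~3]{CM}. Its transversal displacement $J(t)$, with the sign changed at each reflection, is continuous and piecewise linear, and $J'$ is the variation of the direction. At a reflection with curvature $\kappa$ and angle of incidence $\alpha$, the slope $J'$ increases by $2\kappa J/\cos\alpha$. Let $\kappa_0>0$ be the least curvature of a wall or disk.

\step1 Let $z$ be an escaping ray of the strip. Deform it by turning its last segment about its end point. Then $J$ vanishes at the end, so with a suitable sign it is positive, decreasing and convex. The first segment has length at least $d$, so $|J'(0)|\le J(0)/d$.

Up to sign, the variation of the initial $\sigma$ is the value of $J$, extended linearly, at the foot of the perpendicular from the origin. This foot lies behind the starting point or within $O(\eps)$ of it, so the value is at least $J(0)/2$. As long as the ray stays in the strip, we may thus take $\sigma$ as the parameter, and then $J(0)\le2$.

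A reflection at time $s\ge1$ gives $J(s-1)\ge(1+2\kappa_0)J(s)$. Segments have bounded length, so $J(t)\le Ce^{-\chi t}$ for some $\chi>0$. By convexity $|J'(t)|\le J(t-d)/d$ for $t\ge d$. So the line carrying a segment that starts at time $t$ moves with speed at most $Ce^{-\chi t}$ in the coordinates $(\psi,\sigma)$.

In particular every line moves by $O(\eps)$. The starting point and the reflection points move monotonically along their circles, since $J\ne0$, and thus travel a distance $O(\sqrt\eps)$. By the first variation formula for length, the time of each reflection changes by $O(\sqrt\eps)$. Therefore the line of a segment of $z$ starting at time $t$ moves in total by at most $C_1\eps e^{-\chi t}$.

Inside the strip, the deformation can only be stopped by a segment that meets a corner or becomes tangent to the boundary. The line of that segment then belongs to the set $\mathcal S$ of lines that pass through a corner or are tangent to the circle of a wall or disk.

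\step2 Fix an integer $M$. Call a ray of the strip \emph{bad} if a segment starting at some time $t\ge M$ lies on a line within $C_1\eps e^{-\chi t}$ of $\mathcal S$. The set $\mathcal S$ is a finite union of Lipschitz graphs over $\psi$, and each line carries a bounded number of chords of $\Gamma$. So the chords whose lines are within $\eta$ of $\mathcal S$ have measure $O(\eta)$.

A given chord is a segment starting during $[i,i+1)$ for at most $1+1/d$ rays of the strip. Indeed these rays start at visits to $D_j$ of the backward orbit of the chord, and such visits are at least $d$ apart. By invariance of the measure, the bad rays have measure at most
\[
C\sum_{i\ge M}\eps e^{-\chi i}\le C_2\,\eps e^{-\chi M}.
\]
Choose $M$ so that $C_2e^{-\chi M}<|I|/2$.

\step3 The given family is itself diverging: its field has $J(0)\ge0$ and $J'(0)=1$, so $J>0$ for $t>0$. Among its rays with a given finite sequence of regular reflections, those whose next event is singular are therefore isolated. So only countably many of its rays have a singular event. Choose a compact $K\subset\operatorname{int}I$ that avoids them and has $|K|\ge|I|/2$. All rays in some neighbourhood of $K\times\{\sigma_0\}$ are free of singular events up to time $M+2+\operatorname{diam}\Gamma$.

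Now let $\eps$ be small. By \eqref{escape} and step~2, the set $K\times(\sigma_0-\eps,\sigma_0)$ contains an escaping ray that is not bad. Deform it towards $\sigma_0$. It stays in the strip and in the neighbourhood just chosen, so its segments starting before time $M$ do not stop the deformation. The later ones do not either, since their lines cannot reach $\mathcal S$. We arrive at an escaping ray of the family with $\psi\in I$, a contradiction.
\end{proof}

\subsection{Paths of a tracer}

A \emph{flight} is a piece of trajectory without singular event, reflected specularly by the walls, that ends at its first encounter with a disk or an opening.

\begin{definition}
An \emph{exit path} from $\theta\in\partial D_j$ is a finite sequence of flights. The first starts at $\theta$, each of the others starts where the preceding one hits a disk, and the last ends at an opening. They leave the disks at arbitrary angles $\alpha_1,\alpha_2,\ldots\in(-\frac\pi2,\frac\pi2)$ with the normal.
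\end{definition}

These are essentially the admissible paths of \cite{EJ}. Small changes of $\theta$ and of the $\alpha_i$ give again an exit path. By \eqref{rule}, a particle that arrives with normal speed $n$ leaves at the angle $\alpha$ precisely when the rim has velocity $n\tan\alpha$. Its speed is then $n/\cos\alpha$. So an exit path and the initial normal speed $n$ determine the whole motion along the path, and the travel time is proportional to $1/n$. We define
\[
c(\theta)=\inf\{\text{travel time of an exit path from }\theta\text{ when }n=1\}.
\]

\begin{lemma}\label{cbound}
The function $c$ is bounded, and it vanishes on an open dense subset of each $\partial D_j$.
\end{lemma}

\begin{proof}
By case~1 of lemma~\ref{pencil}, every $\theta$ has an exit path. Nearby points have exit paths with nearly the same travel time, so $c$ is bounded by compactness. Suppose that a tangent ray from $\theta$ escapes, and let $\alpha_1$ tend to its direction. The speed tends to infinity, and the first flight converges to that of the tangent ray. It ends at an opening, or at a disk with a normal speed tending to infinity. As $c$ is bounded, $c(\theta)=0$. Case~3 of lemma~\ref{pencil} concludes the proof.
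\end{proof}

\begin{definition}\label{admissible}
A state $\xi$, or its family of particles, is \emph{admissible} if every particle has non-zero velocity and is on a flight, and no two of these flights end on the same disk at the same time. Let $t_i$ be the time at which the $i$th flight ends. If it ends on a disk, let $\theta_i$ be the point of impact and $n_i$ the normal speed there. Put
\begin{equation}\label{Tstar}
T^*(\xi)=\max_i\Bigl(t_i+\frac{c(\theta_i)}{n_i}\Bigr).
\end{equation}
The second term is omitted for a flight that ends at an opening, and $T^*=0$ for an empty state.
\end{definition}

By \eqref{escape}, the admissible states form an open set of full measure. By lemma~\ref{cbound}, $T^*$ is finite on this set and equals $\max_it_i$ on an open dense subset.

To steer several tracers at once, we must keep their collisions apart in time. This needs an argument, because the angle at which a tracer leaves also fixes its speed.

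\begin{lemma}\label{nonconstant}
Suppose that the flight leaving $\theta$ at the angle $\alpha_0$ ends on a disk. For $\alpha$ near $\alpha_0$, let $\ell(\alpha)$ be the length of the flight at the angle $\alpha$. Then its duration $\ell(\alpha)\cos\alpha/n$ is not constant on any interval.
\end{lemma}

\begin{proof}
Consider a segment that starts at $q$ with unit velocity $v$ and ends on the circle with centre $o$ and radius $r$. Its length $s$, its end point $q'$ and the reflected velocity $v'$ satisfy
\[
s^2+2s\,v\cdot(q-o)+|q-o|^2-r^2=0,\qquad q'=q+sv,\qquad
v'=v-\frac{2\,v\cdot(q'-o)}{r^2}\,(q'-o).
\]
The first equation is monic in $s$, and the other two are polynomial formulas. By induction, the lengths of all segments of the flight are integral over the ring $\real[\cos\alpha,\sin\alpha]$. So is their sum:
\[
\ell^k+p_1\ell^{k-1}+\dots+p_k=0
\]
for some trigonometric polynomials $p_i$. If $\ell\cos\alpha=a>0$ on an interval, then
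\[
a^k+p_1a^{k-1}\cos\alpha+\dots+p_k\cos^k\alpha=0
\]
there, and hence for all real $\alpha$. At $\alpha=\pi/2$ this gives $a=0$, a contradiction.
\end{proof}

A \emph{schedule} for an admissible family is a choice of an exit path for each particle whose flight ends on a disk. It fixes the times of all future collisions.

\begin{proposition}\label{schedule}
Let $\xi$ be admissible, let $T>T^*(\xi)$, and let $F$ be a finite set of times. There is a schedule in which all particles leave before $T$, and in which the disk collisions other than the first of each particle occur at distinct times outside $F\cup\{t_i\}$.
\end{proposition}

\begin{proof}
Choose exit paths that end before $T$. Go through the particles one at a time, and through the flights of each path in order. If a flight ends on a disk, lemma~\ref{nonconstant} allows us to change its angle so that its end avoids $F$, the $t_i$, and all times fixed so far. If the change is small, the rest of the path persists and still ends before $T$.
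\end{proof}

\section{Many-particle analysis}\label{many}

Up to the end of section~\ref{leaving}, all states are reduced. We write $\xi+z$ for the state $\xi$ with an additional particle, or family of particles, $z$.

\subsection{Passing between open sets}\label{transitivity}

\begin{lemma}\label{recurrence}
Let $U,U'\subset X$ be open. If some state of $U$ can be driven into $U'$, then some state of $U'$ can be driven into $U$.
\end{lemma}

\begin{proof}
For some $T$ there is a non-empty open set $Z$ of regular pairs $(\xi,u)$ with $\xi\in U$ and $\xi'\in U'$. For any regular pair, reverse the normal velocities of the exits $u'$. This turns them into a control $u''$ on $[0,T]$. By lemma~\ref{basic}, the map $(\xi,u)\mapsto(\xi',u'')$ is defined almost everywhere, is injective, and preserves measure. It also preserves the total number of particles and the total energy of the pair, and the sets on which these are bounded have finite measure. By Poincar\'e's recurrence theorem, some point of $Z$ returns to $Z$ after $k\ge2$ steps. The controls of steps $2,\dots,k$, applied in succession, lead from $U'$ to $U$.
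\end{proof}

\begin{proposition}\label{transitive}
For any non-empty open sets $U,U'\subset X$, some state of $U$ can be driven into $U'$.
\end{proposition}

\begin{proof}
Call a set $C\subset X$ \emph{saturated} if it is the closure of an open set and if, whenever $\xi\to\xi'$, it contains both states or neither.

\step1 The set $O$ of states reachable from $U$ is open and non-empty. We claim that its closure $C$ is saturated. Let $\xi\to\xi'$. If $\xi\in C$, then $\xi'\in C$ by continuity. Conversely, let $\xi'\in C$ and let $W$ be an open neighbourhood of $\xi$. The states reachable from $W$ form a neighbourhood of $\xi'$, which meets $O$. By lemma~\ref{recurrence}, some state of $O$ can be driven into $W$. So $W$ meets $O$, and $\xi\in C$.

It remains to show that $X$ is the only non-empty saturated set. Write $\xi\approx\xi'$ if every saturated set contains both states or neither. This equivalence relation contains $\to$. It is preserved by $R$, because $R$ maps saturated sets to saturated sets.

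We shall use the following principle. Let $\pi,\pi':Y\to X$ be continuous open maps. If $\pi(y)\approx\pi'(y)$ for a dense set of $y$, then this holds for all $y$. Indeed, let $C=\overline O$ be saturated, with $O$ open, and let $\pi(y)\in C$. Then $y$ is a limit of points of the dense set that lie in $\pi^{-1}(O)$. So $\pi'(y)\in C$, and the converse is symmetric.

\step2 Let $Z_k$ be the set of particles $(q,v)$, $v\ne0$, such that the ray from $q$ in the direction $-v$ escapes after exactly $k$ reflections by disks. It is open, and $\bigcup_kZ_k$ is dense by \eqref{escape}. We prove by induction that
\begin{equation}\label{neutral}
\xi+z\approx\xi\qquad\text{for all }\xi\in X,\ z\in Z_k\cup RZ_k.
\end{equation}
By step~1 it suffices to treat each $z\in Z_k$ together with almost every $\xi$.

For $k=0$, run $\xi$ backwards to a time before $z$ entered. For almost every $\xi$ this motion is regular and gives a state $\xi_1\to\xi$. One additional injection gives $\xi_1\to\xi+z$. So \eqref{neutral} holds.

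Let $k\ge1$, and let $\theta\in\partial D_j$ be the point where $z$ last left a disk. Write $\xi[w]$ for $\xi$ with $\omega_j$ replaced by $w$. We first show that
\begin{equation}\label{neutraldisk}
\xi[w]\approx\xi\qquad\text{for all }\xi\in X,\ w\in\real.
\end{equation}
There is an open interval $\Sigma\not\ni0$ with this property: a particle that is about to hit $\theta$, with any normal speed $n$ and a tangential velocity in $n\Sigma$, belongs to $Z_{k-1}$. Take $a\in n\Sigma$ and $b\in-n\Sigma$. Let such a particle $z_{\rm in}$, with tangential velocity $a$, hit the disk when $\omega_j=b$. It leaves as a particle $z_{\rm out}\in RZ_{k-1}$. Let $\tilde\xi$ be the state $\xi$ after a short free motion, during which we let this collision take place. By the induction hypothesis,
\[
\xi[b]\approx\xi[b]+z_{\rm in}\to\tilde\xi[a]+z_{\rm out}\approx\tilde\xi[a]\approx\xi[a].
\]
So all $w\in n\Sigma\cup-n\Sigma$ give equivalent states. As $n$ varies, these sets overlap and cover $\real\setminus\{0\}$. The principle of step~1 adds the value $0$, and \eqref{neutraldisk} follows.

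Let $b$ now be the tangential velocity with which $z$ left $\theta$. Let $z_1$ and $z_2\in Z_{k-1}$ be this particle just after and just before a specular reflection at $\theta$. For almost every $\xi$, the backward motion of $\xi$ is regular up to the time of that reflection. Let $\xi_1,\xi_2$ be its states at the times of $z_1,z_2$, chosen so close that it has no collision between them. Then $\xi_1\to\xi$ and $\xi_1+z_1\to\xi+z$. Moreover $\xi_2[b]\to\xi_1[b]$ and $\xi_2[b]+z_2\to\xi_1[b]+z_1$. Hence
\[
\xi+z\approx\xi_1+z_1\approx\xi_1[b]+z_1\approx\xi_2[b]+z_2\approx\xi_2[b]\approx\xi_1[b]\approx\xi_1\approx\xi .
\]

\step3 By \eqref{escape}, every disk occurs in step~2. By \eqref{neutral} and \eqref{neutraldisk}, all states whose particles lie in $\bigcup_kZ_k$ are equivalent. They are dense, so a non-empty saturated set contains one of them. It then contains all of them and equals $X$.
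\end{proof}

\subsection{Convoys}\label{convoys}

Proposition~\ref{transitive} says nothing about a given state, such as the ground state. For this we need an explicit way to reach a remote disk. We send many particles along one ray, in close succession. At each disk the first of them is deflected, but it gives the rim the velocity that reflects the next one specularly. Deflected particles may come back and interfere, so the convoy has to be long.

\begin{lemma}\label{convoy}
Let $\gamma$ be a ray without singular event that starts at an opening, is reflected $k\ge0$ times by disks, and ends at an opening or an absorbing disk. Put $m=2^k(k+1)$. There are $h,\eta_0,C,T_\gamma>0$ such that the following holds for every ray $\gamma'$ from the opening that is close enough to $\gamma$, and every $0<\eta\le\eta_0$.

Start from an empty state with $|\omega|\le1$. Inject particles $1,\dots,m$, the $i$th with data within $\eta$ of $(ih,\gamma'(0),\dot\gamma'(0))$. All injections then precede all disk collisions. If the motion is regular on $[0,T_\gamma]$, there are consecutive particles $i_0,\dots,i_0+k$ with these properties.
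\begin{enumerate}
\item They follow $\gamma'$ to its end before $T_\gamma$. The times, positions and velocities of the collisions of particle $i$ are within $C\eta$ of those of $\gamma'$ delayed by $ih$.
\item At each of the $k$ reflections they hit the disk in order, with no other collision on that disk in between.
\item Let $1\le l\le k$. At an instant between the $l$th disk collisions of $i_0$ and $i_0+1$, change the velocity of the disk concerned by at most $\eta_0$. Then the motion remains regular, and its reduced state at time $T_\gamma$ is unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta_0\le1$, conservation of energy bounds all speeds by $\sqrt{4m+1}$. Fix $h$ with $(m+1)h\sqrt{4m+1}<d$. Then no particle has two disk collisions within a time $(m+1)h$, nor one within that time of its injection. Let $T_\gamma$ be the length of $\gamma$ plus $(m+1)h+1$.

Put $G_0=\{1,\dots,m\}$. Let $G_l$ consist of those $i\in G_{l-1}$ whose $l$th disk collision directly follows, on that disk, the $l$th disk collision of another member of $G_{l-1}$. Suppose that the members of $G_{l-1}$ arrive at their $l$th disk with errors $O(\eta)$. A member of $G_l$ keeps its normal speed and receives the incoming tangential velocity of another member. So it is reflected specularly up to $O(\eta)$, and arrives at the end of its next flight with errors $O(\eta)$. By induction, property~1 holds for all members of $G_k$. The constant $C$ does not depend on which particles belong to the sets $G_l$. We take $\eta_0$ so small that all these errors stay below $h/4$ and within the range where the flights of $\gamma$ persist.

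The $l$th disk collisions of the members of $G_{l-1}$ then occur in order, within a time $mh$. During that time each of the other $m-|G_{l-1}|$ particles hits the disk at most once. Each such hit excludes at most one member from $G_l$, and the first member is excluded as well. Thus
\[
m-|G_l|\le2(m-|G_{l-1}|)+1,\qquad\text{so}\qquad m-|G_k|\le2^k-1.
\]
The set $G_k$ has more than $2^kk$ elements and consists of at most $2^k$ runs of consecutive integers. One run has length at least $k+1$. This proves properties~1 and~2.

For property~3, the changed velocity is taken by particle $i_0+1$, which leaves the rim with the same velocity as before. At reflection $l+1$ this particle arrives with changed data and passes a changed velocity to $i_0+2$. The latter arrives with unchanged data and restores the rim. In general, at reflection $l'\ge l$ only the particles $i_0+1,\dots,i_0+1+l'-l$ are affected, and the last of them arrives unchanged. They all belong to the run.

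Their errors are $O(\eta_0)$, by the same induction as above. After decreasing $\eta_0$, they still follow $\gamma'$ and keep their order. So at each reflection the rim differs from its former motion only between two unchanged collisions of the run. By property~2, no particle outside the run notices this. The affected particles are gone by time $T_\gamma$.
\end{proof}

By lemma~\ref{basic}(c), a convoy can be run at any speed $V$. It then lasts $T_\gamma/V$, requires $|\omega|\le V$, and erases changes of size up to $\eta_0V$.

\subsection{Leaving the ground state}\label{leaving}

Let $A_t\subset X$ be the set of states reachable at time $t$ from the empty state with $\omega=0$. Lemma~\ref{convoy} assumes a regular motion, which lemma~\ref{basic}(b) supplies only when $\omega$ can be varied. Our first aim is to gain this freedom.

\begin{lemma}\label{spin}
There are a time $t$, an admissible family $x$ whose flights end at distinct times, and a non-empty open set $O\subset\real^N$ such that $(x,\omega)\in A_t$ for all $\omega\in O$.
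\end{lemma}

\begin{proof}
Suppose that this is known for a set $S$ of disks, the other disks being at rest: $(x,\omega_S,0)\in A_t$ for all $\omega_S$ in a bounded open set $O\subset\real^S$. It is trivial for $S=\emptyset$, with $t=0$. We show that if $S$ misses some disk, it can be enlarged.

Declare the disks outside $S$ absorbing. Reverse an escaping ray from one of them, and stop it at the first absorbing disk. Send a convoy along this ray, so fast that lemma~\ref{convoy} applies to all $\omega_S\in O$ and that no particle of $x$ meets the boundary meanwhile. By lemma~\ref{basic}, for almost every choice of $\omega_S$ and of the injections, the motion is regular and the absorptions occur at distinct times. Fix such a choice. By lemma~\ref{convoy} there is at least one absorption.

Let the first absorption occur at time $s$ and at the point $\theta\in\partial D_j$, with normal speed $n$ and tangential velocity $a$. Stop at a time $t'$ slightly after $s$. Let $y$ be the convoy particles still present, and $\omega_S'$ the velocities of the disks in $S$. By lemma~\ref{basic}(a), when $\omega_S$ and the injections vary, the data $(y,\omega'_S,s,\theta,n,a)$ fill an open set. We shrink it to a product.

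In the true system the motion up to $t'$ is the same, with two exceptions. Disk $j$ acquires the velocity $a$, and the particle leaves $\theta$ at time $s$ along the normal, with speed $n$. Fix $\theta$ so that its normal ray escapes, using case~2 of lemma~\ref{pencil}. Then fix $y,n,s$ so that all particles present are on flights ending at distinct times. The variables $(\omega_S',a)$ remain free. This is the claim for $S\cup\{j\}$.
\end{proof}

\begin{proposition}\label{access}
Some $A_t$ has an interior point.
\end{proposition}

\begin{proof}
Consider the following statement $H(M)$. There are a time $t$, a non-empty open set $O\subset X$, and a fixed admissible family $x$ of tracers, such that $O+x\subset A_t$ and $x$ has a schedule with $M$ disk collisions, all at distinct times.

By lemma~\ref{spin} and proposition~\ref{schedule}, $H(M)$ holds for some $M$. If $H(0)$ holds, we wait until the tracers have left, and the proposition follows from lemma~\ref{basic}(a),(b). So it suffices to deduce $H(M-1)$ from $H(M)$.

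\step1 Let the first scheduled collision occur at time $t_*$ on $D_j$. The tracer concerned arrives with tangential velocity $a$ and is meant to leave with tangential velocity $b_0$. Choose a small open interval $B\ni b_0$ such that, for each outgoing value in $B$, the remaining $M-1$ collisions can still be scheduled at distinct times.

Let the states of $O$ evolve without injections. Almost all of them are regular up to $t_*$. So for small $\delta>0$, the states reached at time $t_*-\delta$ include a bounded open product $O_1\times O_2$, of particles and of disk velocities, such that the particles of $O_1$ do not meet the boundary during $[t_*-\delta,t_*+\delta]$. We may also assume that the tracers meet the boundary during this interval only at $t_*$, whichever value in $B$ is used. For the moment we disregard the tracers and the particles of $O_1$.

\step2 By lemma~\ref{pencil}, some normal ray from $D_j$ escapes. Traversing it backwards and then forwards gives a ray $\gamma$ from an opening to the same opening, whose $l$th disk reflection, say, is head-on at $D_j$. For large $V$, let $\gamma'$ be the nearby ray that hits the same point with tangential velocity $b_0/V$. Take $V$ so large that
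\[
T_\gamma/V<\delta,\qquad|\omega|\le V\ \text{ on }O_2,\qquad\operatorname{diam}(B\cup\{a\})\le\eta_0V.
\]
Then take $\eta$ so small that $[b_0-C\eta V,b_0+C\eta V]\subset B$.

Send a convoy along $\gamma'$ at speed $V$. By lemma~\ref{basic}(b), we can choose $\omega\in O_2$ and injections in the interior of the allowed range so that its motion is regular. This determines the index $i_0$ of lemma~\ref{convoy}. Now translate the whole convoy in time, so that $t_*$ lies between the $l$th disk collisions of $i_0$ and $i_0+1$, and no convoy particle is on the boundary at $t_*$. Its motion is merely translated, because $\omega$ is constant from $t_*-\delta$ until the convoy arrives. It ends at a time $t'<t_*+\delta$.

\step3 At time $t_*$ disk $j$ has a velocity $b\in B$. Write $(w,b)$ for the state of the convoy and the disks at that time, and $\Psi$ for their evolution from $t_*$ to $t'$. By lemma~\ref{basic}(a), every $(w',b')$ near $(w,b)$ is produced by a nearby $\omega\in O_2$ and nearby injections, for which the same $i_0$ works. Property~3 of lemma~\ref{convoy} gives
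\[
\Psi(w',b')=\Psi(w',a),
\]
both motions being regular. The map $\Psi$ is open. So the states $\Psi(w',a)$ fill an open set when $w'$ alone varies near $w$.

Now take the tracers and the particles of $O_1$ into account again, and produce the states $(w',b)$. At time $t_*$ the tracer receives the fixed value $b$, and the rest of the system passes to $(w',a)$. At time $t'$ the tracers form a fixed family with $M-1$ scheduled collisions. The disks and the convoy particles are in the state $\Psi(w',a)$, and the particles of $O_1$ have moved freely. Together these fill an open set, which proves $H(M-1)$.
\end{proof}

\subsection{Orbits of the system}

We return to full states, including the positions $\varphi$.

\begin{proposition}\label{reset}
Let $\xi,\xi'$ be empty states and let $\delta>0$. There is a control $u$ on $[0,\delta]$ such that $(\xi,u)$ is regular, $\Phi_\delta(\xi,u)=\xi'$, and $\Phi_\delta(\xi,\cdot)$ is a submersion at $u$.
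\end{proposition}

\begin{proof}
We begin with reduced states, and denote an empty one by its $\omega$. Take $t$ from proposition~\ref{access}. The controls that are regular from $\omega=0$ form a countable union of open subsets of Euclidean spaces, and their image under $\Phi_t(0,\cdot)$ has positive measure. By Sard's theorem this map is a submersion somewhere. Its values at such controls form a non-empty open set $U$.

By proposition~\ref{transitive} there are $\zeta\in U$ and $\zeta'\in RU$ with $\zeta\to\zeta'$. By the implicit function theorem, every small $\omega$ can be driven exactly to $\zeta$ by a control depending smoothly on $\omega$. Likewise every small $-\omega'$ can be driven to $R\zeta'$, and time reversal gives $\zeta'\to\omega'$. Altogether we have regular motions
\[
\omega\to\zeta\to\zeta'\to\omega'
\]
of a fixed duration $T_0$, depending smoothly on $(\omega,\omega')$ near $(0,0)$. Let $g(\omega,\omega')\in\real^N$ be the total displacement of the marked points along this motion. It is a smooth function.

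By scaling, for large $V$ any $\omega$ in a given bounded set can be driven to any $\omega'$ in that set in time $T_0/V$. The displacement is $g(\omega/V,\omega'/V)$. Let $\xi=(\varphi,\omega)$ and $\xi'=(\varphi',\omega')$. Drive $\omega$ to an intermediate value $w$, wait, and then drive $w$ to $\omega'$, in total time $\delta$. The displacement is
\[
(\delta-2T_0/V)\,w+g(\omega/V,w/V)+g(w/V,\omega'/V).
\]
As $V\to\infty$, this function of $w$ tends to $\delta w+2g(0,0)$ in $C^1$ on compact sets. For large $V$ it therefore equals a given lift of $\varphi'-\varphi$ at some $w$ where its differential is invertible. The control depends smoothly on $(w,\omega')$, and $(w,\omega')\mapsto(\varphi',\omega')$ is a local diffeomorphism. This gives the submersion.
\end{proof}

We can now prove the main result. Recall that $T^*$ is defined in \eqref{Tstar}.

\begin{theorem}\label{main}
Let $\Gamma$ be any table.
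\begin{enumerate}
\item If $\xi$ can be driven to an empty state in time $T$, then $\xi$ is admissible and $T\ge T^*(\xi)$.
\item Let $\xi$ be admissible and $T>T^*(\xi)$. For every empty state $\xi'$, in particular the ground state, there is a control $u$ such that $(\xi,u)$ is regular, $\Phi_T(\xi,u)=\xi'$, and $\Phi_T(\xi,\cdot)$ is a submersion at $u$.
\item Let $\xi$ and $R\xi'$ be admissible. Then $\xi$ can be driven exactly to $\xi'$ in time $T$, for all but finitely many $T>\max\{T^*(\xi),T^*(R\xi')\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. No control affects a particle before it hits a disk. So a state that is not admissible either keeps a particle forever or leads to a singular event. A particle that hits a disk and later leaves has followed an exit path, which takes at least $c(\theta_i)/n_i$.

2. Take a schedule from proposition~\ref{schedule}, and let $s_1<\dots<s_M$ be the times of its disk collisions. At each of these times a disk is hit by at most one tracer, and the schedule prescribes the velocity that this disk must have. Just before each $s_i$, in an interval in which no tracer meets a disk, we set these velocities by proposition~\ref{reset}. The particles used for this do not interact with the tracers and are gone before $s_i$. So the tracers follow the schedule. After the last one has left, a final application of proposition~\ref{reset} reaches $\xi'$ at time $T$. Varying only its injections gives the submersion.

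3. Let $t_i$ and $t'_k$ be the times at which the flights of $\xi$ and $R\xi'$ end, and exclude the values $T=t_i+t'_k$. Choose a schedule for $\xi$ with $F=\{T-t_k'\}$. Then choose one for $R\xi'$ with $F=\{T-s_i\}$, where the $s_i$ are the disk collision times of the first. Reverse the second by $t\mapsto T-t$. It now describes tracers that are injected during $(0,T)$ and are the particles of $\xi'$ at time $T$. No two tracers of the combined plan hit the same disk at the same time. We realize all their collisions as in part~2, and set the disks to their final state after the last one.
\end{proof}

\begin{remark}
The bound in part~3 is also sharp for generic pairs. Suppose that $c$ vanishes at all the points of impact of $\xi$ and $R\xi'$, and that no particle of $\xi'$ lies on the flight of a particle of $\xi$. Then every $t_i$ and every $t'_k$ must be less than $T$, so $T\ge\max\{T^*(\xi),T^*(R\xi')\}$.
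\end{remark}

\begin{remark}
Two conventions differ from \cite{EJ}. There, a particle may graze a wall on its first flight. We never perturb these flights, so the controls of part~2 work for such states too. Also, the main theorem of \cite{EJ} speaks of an open set of controls leading to the ground state. This has to be read with a neighbourhood of the ground state as the target: if the table is empty and a disk is turning, delaying all injections changes its final position. The submersion in part~2 gives this statement and more.
\end{remark}

\subsection{Invariant measures}\label{invariant}

Let the injections be Poisson, as in section~\ref{baths}. Let $P_t$ be the transition kernel of the resulting Markov process, killed at a singular event. To define it we add to $\Omega$ the states in which some particle is just leaving the boundary. Trajectories spend zero time in these states, so no invariant measure charges them. A probability measure $\mu$ is \emph{invariant} if $\mu P_t=\mu$ for all $t$. In that case killing has probability zero.

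A particle is \emph{idle} if it is at rest, or bounces forever between the walls without singular event. Idle particles interact with nothing and can be added to any stationary regime. We show that they are the only source of non-uniqueness. For the rectangle, uniqueness, absolute continuity and a product form are due to Yarmola \cite{Y1}.

\begin{theorem}\label{measures}
Let $\Gamma$ be any table, and suppose that the process has an invariant probability measure.
\begin{enumerate}
\item Exactly one invariant probability measure $\mu$ is carried by the states without idle particles. It is equivalent to the Liouville measure $\lambda$.
\item For $\lambda$-almost every $\xi$, the law $P_t(\xi,\cdot)$ tends to $\mu$ in total variation. The same holds for every absolutely continuous initial law.
\item The invariant probability measures are exactly the independent superpositions of $\mu$ with a stationary law of idle particles.
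\end{enumerate}
\end{theorem}

\begin{proof}
The number of idle particles never decreases, so in a stationary process it is almost surely constant. Deleting the idle particles thus gives an invariant measure $\mu$ without any. It is carried by admissible states, since any other state without idle particles is surely killed.

Let $A\subset\Omega_0$ have $\lambda(A)>0$. Choose $\xi'$ such that $A$ has positive measure in each of its neighbourhoods. On controls with a given number of injections, the Poisson law is equivalent to Lebesgue measure. The submersion in theorem~\ref{main} therefore gives
\begin{equation}\label{positive}
P_t(\xi,A)>0\qquad\text{for all admissible }\xi\text{ and all }t>T^*(\xi).
\end{equation}
Hence $\lambda|_{\Omega_0}\ll\mu$, and this holds for every invariant measure without idle particles. If there were two of them, the positive and negative parts of their difference would be invariant, non-zero and mutually singular. They could not both dominate $\lambda|_{\Omega_0}$. So $\mu$ is unique.

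The absolutely continuous part $\mu_{\rm ac}$ is not zero. By lemma~\ref{basic}, $\mu_{\rm ac}P_t$ is absolutely continuous. It is bounded by $\mu$, hence by $\mu_{\rm ac}$, and it has the same mass as $\mu_{\rm ac}$. So $\mu_{\rm ac}$ is invariant, and $\mu=\mu_{\rm ac}$ by uniqueness.

Conversely, let $A\subset\Omega$ have $\lambda(A)>0$. Choose $\xi'$ as before, with $R\xi'$ admissible. By theorem~\ref{main}, $\xi'=\Phi_T(\xi,u)$ for some empty $\xi$. Since $\Phi_T$ is a submersion, $P_T(\cdot,A)>0$ on a subset of $\Omega_0$ of positive measure. So $\mu(A)>0$, and part~1 is proved.

For part~2 we use \cite[theorem~4]{RR}: on a countably generated space, a $\phi$-irreducible aperiodic Markov chain with an invariant probability measure $\pi$ converges to $\pi$ in total variation from $\pi$-almost every point. Let $Y_0$ be the set of admissible states, and put
\[
Y_{k+1}=\{\xi\in Y_k:P_1(\xi,Y_k)=1\},\qquad Y=\bigcap_kY_k.
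\]
Then $\mu(Y)=1$, and $P_1$ is a Markov kernel on $Y$. It is irreducible with $\phi=\lambda|_{\Omega_0}$ and aperiodic, because \eqref{positive} holds for all large times. The distance to $\mu$ does not increase with $t$, so convergence along the integers suffices. Part~2 follows, since $\mu$ and $\lambda$ have the same null sets.

Finally, start from any invariant measure. Its non-idle part $\xi$ has law $\mu$, and its idle part moves deterministically. Given the whole initial state, the non-idle part at time $t$ has law $P_t(\xi,\cdot)$. So the distance in total variation between the invariant measure and the product of its two marginals is at most
\[
\int\|P_t(\xi,\cdot)-\mu\|\,\mu(\mathrm{d}\xi).
\]
This tends to $0$ by part~2. Conversely, every such product is invariant.
\end{proof}

\begin{remark}
Let $f=\varrho\,e^{-\beta|v|^2}$, with the same $\varrho$ and $\beta$ at all openings. By lemma~\ref{basic} and the conservation of energy and of particles, the measure with density proportional to $\varrho^ne^{-\beta E}$ on $\Omega_n$ is invariant, as shown in \cite{EY} for chains. In this case theorem~\ref{measures} is unconditional: on every table, every absolutely continuous initial law converges to the Gibbs state.
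\end{remark}

\section{Concluding remarks}

For walls made of dispersing arcs of circles, controllability needs no illumination condition, no symmetry and no alignment. The results cover the cells with long tails that \cite{EJ} had to exclude, chains of unequal cells, disks away from the centre, two-dimensional arrays, and tables with a single small opening. The controls are not explicit, because lemma~\ref{recurrence} rests on recurrence. We obtain no bound on the number of injected particles, and all openings may be used. The convoys rely on the exact exchange in \eqref{rule}, so other moments of inertia are not covered.

We have not proved that an invariant measure exists when the baths are unequal. That would require quantitative estimates ruling out an accumulation of energy or of particles, in particular of very slow ones. Theorem~\ref{measures} shows that uniqueness, absolute continuity and convergence all follow once existence is known.

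\end{document}
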